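\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\uf}{\mathfrak u}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\nt}{\mathrm{nt}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\lang}{\longrightarrow}
\newcommand{\spz}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
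\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tame cohomology in mixed characteristic]{Algebraic and adic tame cohomology\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\noindent
A scheme $X$ over a base $S$ has two tame cohomology theories. One comes from the tame site $(X/S)_t$ of H\"ubner and Schmidt \cite{HS}, whose objects are \'etale $X$-schemes. The other is the tame cohomology of the adic space $\Spa(X,S)$, due to H\"ubner \cite{Hue21}. The first is suited to motivic arguments, whereas computations are usually made in the second. They are linked by the Nisnevich-tame site $\Spa(X,S)_\nt$, which has the same cohomology as H\"ubner's site \cite[Lemma~14.3]{HS} and admits a morphism $\phi$ to $(X/S)_t$. We say that \emph{comparison holds} for an abelian sheaf $F$ on $(X/S)_t$ if
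\[
\gamma^n\colon H^n_t(X/S,F)\lang H^n_\nt(\Spa(X,S),\phi^*F)
\]
is bijective for all $n$. The comparison theorem \cite[Theorem~14.8]{HS} asserts this for all $X$ and $F$ when $S$ is an affine $\F_p$-scheme. In this paper we determine what happens in mixed characteristic.

\medskip
The assumption on the characteristic cannot simply be dropped. The field $L=\bigcup_{p\nmid n}\bar\Q((\pi^{1/n}))$ has absolute Galois group $\Z_p$. Let $u$ be its $\pi$-adic valuation, and let $w_1,w_2$ be the composites of $u$ with two different $p$-adic valuations of $\bar\Q$. Put $S=\Spec(\O_{w_1}\cap\O_{w_2})$ and $X=\Spec L$, an open subscheme of $S$. No proper finite extension of $L$ is tame at $w_i$. Hence all tame coverings of $X$ split, and so do all coverings of the two open subspaces $\cU_i=\Spa(L,\O_{w_i})$, whose union is $\Spa(X,S)$. But $u$ has residue characteristic zero, so $L(\pi^{1/p})$ defines a nontrivial tame torsor on $\cU_1\cap\cU_2=\Spa(L,\O_u)$. Using the Mayer--Vietoris sequence we find
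\begin{equation}\label{example}
H^2_t(X/S,\Z/p)=0,\qquad H^2_\nt(\Spa(X,S),\Z/p)\cong H^1_\nt(\cU_1\cap\cU_2,\Z/p)\ne0.
\end{equation}

The trouble is that a covering can be tame at a valuation of residue characteristic zero and wild at its refinements. We will define a \emph{saturated tame site} $\Spa(X,S)_\sat$ which takes these refinements into account. In pure characteristic it is the Nisnevich-tame site. For quasi-compact and separated $S$, our results are the following:

\begin{enumerate}
\item (Saturated site, Theorem~\ref{main-sat}) For every $S$-scheme $X$ and every abelian sheaf~$F$,
\[
H^n_t(X/S,F)\cong H^n_\sat(\Spa(X,S),\phi^*F)\quad\text{for all }n\ge0.
\]
\item (Criterion, Theorem~\ref{main-crit}) For quasi-compact and separated $X$ and any ring $\Lambda$, we give a necessary and sufficient condition for comparison to hold for all sheaves of $\Lambda$-modules. It involves only valuations of residue characteristic zero at the boundary of $X$.
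\item (Henselian bases, Theorem~\ref{hensel}) Let $S$ be proper over a ring which is henselian along $p$, for instance over $\Z_p$. Then comparison holds on every $S$-scheme, for all torsion sheaves and all \'etale sheaves.
\item (Locally on the base, Corollary~\ref{nisloc}) Over any base, comparison for torsion sheaves and quasi-compact, separated morphisms holds after sheafification in the Nisnevich topology of the base.
\item (Torsion coefficients, Theorem~\ref{affine}) Over an affine base $S$, comparison holds for all $X$ and all torsion sheaves if and only if $S'\otimes\F_p$ is connected or empty for every prime $p$ and every integral scheme $S'$ finite over $S$.
\item (Arbitrary coefficients, Theorem~\ref{allsheaves}) Comparison holds for all $X$ and all $F$ if and only if no point of $S$ of characteristic zero specializes to a point of positive characteristic.
\item (Arithmetic schemes, Theorem~\ref{arith}) If $X$ is separated and of finite type over $S=\Spec\Z$, then comparison holds for all sheaves on $X$ if and only if $X_\Q$ is proper over $\Q$.
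\end{enumerate}

Merici, R\"ulling and Saito state an analogue of the comparison theorem for every affine $S$, with the adic space replaced by a site of pairs $(X,\tilde X)$ \cite[Introduction, Theorem~4]{MRS}. The computation \eqref{example} applies to their site as well (take $\tilde X=S$), so in mixed characteristic that statement needs a further hypothesis. No result of \cite{MRS} is used below.

\medskip
The proof in \cite{HS} passes through \v Cech cohomology and an adic version of Artin's theorem on joins \cite{Art71}. Since the \v Cech groups agree over every base \cite[Lemma~14.6]{HS}, they do not see \eqref{example}, and we proceed differently. We first reduce to skyscraper sheaves, using ultraproducts in the spirit of Bhatt--Mathew \cite{BM}. The adic cohomology of a skyscraper sheaf turns out to be the cohomology of a topological space, a locus of henselian points. We contract this space by horizontal specialization, modelled on the retraction onto Riemann--Zariski points of Temkin \cite{Tem11} (see also \cite{Hue25}). The role of Artin's theorem is played by a variant of F.\,K.~Schmidt's theorem on fields with two henselian valuations. What can remain is the fibre at $p$ of a Riemann--Zariski space, and this is accessible by the methods of Gabber \cite{Gab94} and Huber \cite{Hub93}.

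\section{Definition of the saturated tame site}

Unless stated otherwise, the base $S$ is quasi-compact and separated. For a scheme $P$ and a prime $p$ we put $P_p=P\otimes\F_p$. The absolute Galois group of a field $E$ is denoted by $G_E$. A valuation $v$ has ring $\O_v$, residue field $k(v)$ and value group $\Gamma_v$. We call $v$ \emph{strictly henselian} if $\O_v$ is. If $\O_{v'}\subset\O_v$, then $v'$ is a \emph{refinement} of $v$, and $v$ is a \emph{coarsening} of $v'$. An \emph{$S$-valuation} is a valuation of a field over $S$ which has a center $c(v)$ on~$S$.

The points of $\Spa(X,S)$ are the pairs $t=(x,v)$ with $x\in X$ and $v$ an $S$-valuation of $k(x)$. We write $\supp t=x$ and $c(t)=c(v)$, and we let $\O_t^+\subset\O_{X,x}$ be the preimage of $\O_v$. The topology has a basis of quasi-compact \emph{basic open sets}
\[
\cB=\{t\mid \supp t\in U,\ c(t)\in V,\ f_1,\dots,f_r\in\O_t^+\},
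\]
where $V\subset S$ and $U\subset X\times_SV$ are affine open and $f_i\in\O(U)$. If $X$ is quasi-compact and separated, then $\Spa(X,S)$ is spectral \cite[Lemma~4.3]{HS}, and $\supp$ and $c$ are spectral maps.

Suppose that a coarsening of $v$ has a center $x'$ on $X$. Then $v$ induces a valuation on the residue field of the coarsening, and by restriction a valuation $v'$ of $k(x')$. The point $t'=(x',v')$ is a \emph{horizontal specialization} of $t=(x,v)$, cf.\ \cite[Lemma~12.2]{HS}. We have
\begin{equation}\label{horizontal}
c(t')=c(t),\qquad\text{and}\qquad f\in\O^+_{t'}\iff f\in\O_t^+\quad\text{for }f\in\O_{X,x'}.
\end{equation}
The point $t$ is \emph{Riemann--Zariski} if no nontrivial coarsening of $v$, including $v$ itself, has a center on $X$.

\medskip
In what follows, $\tau$ stands for one of the symbols $\nt$ and $\sat$. We put $S_p^\nt=S_p$, and we let $S_p^\sat$ be the set of points of $S$ which specialize to a point of $S_p$. The latter is the intersection of the quasi-compact open neighborhoods of $S_p$, so both sets are pro-constructible.

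\begin{definition}
The site $\Spa(X,S)_\tau$ has as objects the \'etale morphisms of adic spaces $\cU\to\Spa(X,S)$. A surjective family $(\cU_i\to\cU)$ is a covering if, for every prime $p$, every point $t\in\cU$ with center in $S_p^\tau$ has a preimage $t'$ in some $\cU_i$ such that $[k(t')^\sh:k(t)^\sh]$ is prime to $p$. Here $k(t)^\sh$ is the strict henselization of the valued residue field of $t$.
\end{definition}

For $\tau=\nt$ this is the Nisnevich-tame site of \cite[Definition~14.1]{HS}. For $\tau=\sat$ we call it the \emph{saturated tame site}.

\begin{definition}
A \emph{$\tau$-point} of $X/S$ is a field $E$ over $X$ together with a strictly henselian $S$-valuation $v$, such that either $G_E=1$, or $G_E$ is a pro-$p$-group for a prime $p$ with $c(v)\in S_p^\tau$. A field over $X$ is \emph{tamely closed} if it underlies an $\nt$-point.
\end{definition}

The $\nt$-points are the tame points of \cite[Definition~2.7]{HS}.

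\begin{lemma}\label{points}
\begin{enumerate}[\rm(i)]
\item A pair $(E,v)$ is a $\sat$-point if and only if $v$ is strictly henselian and has a refinement $v'$ such that $(E,v')$ is an $\nt$-point.
\item Let $(E,v)$ be a $\tau$-point over $x\in X$. Then the algebraic extensions of $E$, as well as the separable closure $E_0$ of $k(x)$ in $E$, are $\tau$-points for the induced valuations.
\item A family $(\cU_i\to\cU)$ is a $\tau$-covering if and only if every $\tau$-point of\/ $\cU$ lifts to some $\cU_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The center $c(v)$ lies in $S_p^\sat$ if and only if $k(v)$ has an $S$-valuation of residue characteristic $p$. Moreover, refinements of strictly henselian valuations are strictly henselian.

(ii) In both cases the valuation stays strictly henselian and keeps its center, and $G_E$ is replaced by a subgroup or by a quotient.

(iii) Surjectivity means that the points with $G_E=1$ lift. A point $t$ with center in $S_p^\tau$ has residue characteristic $0$ or $p$, so its inertia group has a unique $p$-Sylow subgroup. The fixed field of this subgroup is a $\tau$-point, and it lifts if and only if the condition of the definition holds for $t$ and $p$. It embeds into every $\tau$-point over $t$ whose Galois group is pro-$p$.
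\end{proof}

By (iii), the $\tau$-points form a conservative family of points of $\Spa(X,S)_\tau$. By (i), their fields are tamely closed and therefore lift along the coverings of $(X/S)_t$. Hence $U\mapsto\Spa(U,S)$ defines a morphism of sites
\[
\phi\colon\Spa(X,S)_\tau\lang(X/S)_t .
\]
We call a sheaf $F$ \emph{$\tau$-good} if $\gamma^n\colon H^n_t(X/S,F)\to H^n_\tau(\Spa(X,S),\phi^*F)$ is bijective for all $n$. Thus comparison holds for $F$ if and only if $F$ is $\nt$-good.

\begin{remark}\label{local}
If $F|_U$ is $\tau$-good for every affine $U$ \'etale over $X$, then $F\to R\phi_*\phi^*F$ is an isomorphism, and $F$ is $\tau$-good.
\end{remark}

Let $X$ be quasi-compact and separated. We denote by $\cC$ the category of quasi-compact open subspaces $\cU\subset\Spa(U,S)$, where $U$ is quasi-compact, separated and \'etale over $X$. We always take $U=\supp\cU$. Morphisms $\cU\to\cU'$ are then the $X$-morphisms $U\to U'$ which carry $\cU$ into $\cU'$. The category $\cC$ has finite limits, and every object of $\Spa(X,S)_\tau$ has an open covering by objects of $\cC$. We may therefore regard sheaves as functors on $\cC$. In these terms $\phi^*F$ is the sheafification of $\cU\mapsto F(U)$, cf.\ the proof of \cite[Lemma~14.6]{HS}.

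\section{Ultraproducts and continuity}

In this and the next two sections, $X$ is quasi-compact and separated.

\begin{lemma}\label{ultra}
Let $\zeta_i=(E_i,v_i)$, $i\in I$, be $\tau$-points of $X/S$ and let $\uf$ be an ultrafilter on~$I$. The ultraproduct $\zeta=(E,v)$ is a $\tau$-point of $X/S$. For $\cU\in\cC$, the set $\cU(\zeta)$ of lifts of $\zeta$ to $\cU$ is the ultraproduct of the sets $\cU(\zeta_i)$.
\end{lemma}

\begin{proof}
Almost all $\zeta_i$ lie in one basic open set. Hence $E$ is a field over $X$ and $v$ is an $S$-valuation. By ramification theory, $(E,v)$ is an $\nt$-point if and only if $v$ is strictly henselian and $\Gamma_v$ is divisible by every prime which is a unit in $\O_v$. These are first order conditions, so \L o\'s's theorem settles the case $\tau=\nt$. The case $\tau=\sat$ follows by Lemma~\ref{points}\,(i). The last assertion holds because $U\to X$ is of finite presentation and $\cU$ is a finite union of basic open sets.
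\end{proof}

The analogues of the following statements for $(X/S)_t$ are \cite[Theorems~4.5 and~4.7]{HS}.

\begin{proposition}\label{cont}
\begin{enumerate}[\rm(i)]
\item The functors $H^n_\tau(\Spa(X,S),-)$ commute with filtered colimits.
\item Let $X\to S$ be the limit of a directed inverse system $(X_i\to S_i)$ of morphisms of quasi-compact and separated schemes, with affine transition maps. For a sheaf $G$ given at some level, and its pull-backs, we have
\[
\colim_iH^n_\nt(\Spa(X_i,S_i),G)\cong H^n_\nt(\Spa(X,S),G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that no finite subfamily of a family $(\cU_j\to\cU)$ in $\cC$ is a covering. For each finite set $J$ of indices choose a $\tau$-point $\zeta_J$ of $\cU$ which lifts to no $\cU_j$ with $j\in J$. Take an ultrafilter containing the set $\{J\mid j\in J\}$ for every $j$. By Lemma~\ref{ultra}, the ultraproduct of the $\zeta_J$ lifts to no $\cU_j$. Hence every covering in $\cC$ has a finite subcovering, and (i) follows from \cite[VI, \S5]{SGA4}.

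In (ii), the \'etale schemes $U$ and their morphisms descend to a finite level, and $\Spa(U,S)=\lim\Spa(U_i,S_i)$ as spectral spaces. Thus $\cC$ is the colimit of the corresponding categories for $X_i/S_i$. If a finite family is a covering at no level, choose at each level an $\nt$-point which does not lift. Their ultraproduct along a cofinal ultrafilter is an $\nt$-point over $X/S$ which does not lift. So finite coverings descend, and \cite[VI, 8.7.7]{SGA4} applies.
\end{proof}

For a tamely closed field $L$ over $X$ and an abelian group $M$, we have the \emph{skyscraper sheaf}
\[
M_L\colon U\longmapsto M^{U(L)},\qquad U(L)=\Hom_X(\Spec L,U),
\]
on $(X/S)_t$. The functor $M\mapsto M_L$ is exact and right adjoint to the exact stalk functor at $L$. Hence
\begin{equation}\label{skyalg}
H^0_t(X/S,M_L)=M,\qquad H^n_t(X/S,M_L)=0\quad\text{for }n>0.
\end{equation}

\begin{proposition}\label{test}
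\begin{enumerate}[\rm(i)]
\item Let $\Lambda$ be a ring. If $M_L$ is $\tau$-good for all tamely closed $L$ and all $\Lambda$-modules $M$, then every sheaf of $\Lambda$-modules is $\tau$-good.
\item If $M_L$ is $\tau$-good for all separably closed $L$ and all $M$, then every \'etale sheaf of\/ $\Q$-vector spaces is $\tau$-good.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The stalks at tamely closed fields are conservative \cite[Lemma~2.10]{HS}. Every sheaf of $\Lambda$-modules therefore has a Godement resolution by products of skyscraper sheaves. As $\phi^*$ is exact, the hypercohomology spectral sequences reduce us to a product $\prod_{i\in I}(M_i)_{L_i}$.

For $J\subset I$ let $F_J$ be the partial product over $J$. Fix $n$, and let $K(J)$ denote the kernel (resp.\ the cokernel) of $\gamma^n$ for $F_J$. Then $K(J\sqcup J')=K(J)\oplus K(J')$. Suppose that $a\in K(I)$ is nonzero. The sets $J$ for which $a$ maps to zero in $K(J)$ form a proper ideal. We can thus choose an ultrafilter $\uf$ containing none of them, and then $a$ is nonzero in $\colim_{J\in\uf}K(J)$.

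Let $L$ and $M$ be the ultraproducts of the $L_i$ and the $M_i$. The field $L$ is tamely closed by Lemma~\ref{ultra}. For $U$ \'etale of finite presentation over $X$, the sets $U(L_i)$ are finite of bounded size, and $U(L)$ is their ultraproduct. This shows $\colim_{J\in\uf}F_J=M_L$. Since source and target of $\gamma^n$ commute with filtered colimits, $M_L$ is not $\tau$-good, a contradiction.

(ii) Let $\alpha\colon X_\et\to(X/S)_t$ be the natural morphism. The stalks of $R^q\alpha_*$ are \'etale cohomology groups of henselian local rings, hence Galois cohomology groups. So $\alpha_*$ is exact on sheaves of $\Q$-vector spaces, and the \'etale Godement resolution remains exact on $(X/S)_t$. It involves only separably closed fields. These are stable under ultraproducts, and we conclude as in (i).
\end{proof}

\section{Cohomology of skyscraper sheaves}

We fix a tamely closed field $L$ over $X$. By Lemma~\ref{points}\,(ii) we may assume, without changing $M_L$, that $L$ is separable algebraic over a residue field of $X$. Let $Y$ be the normalization of $X$ in $L$. It is a quasi-compact, separated, normal integral scheme with function field $L$, and $Y\to X$ is an integral morphism.

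\begin{definition}
The \emph{henselian locus} $T=T^\tau_L\subset\Spa(Y,S)$ is the subspace of all $(y,v)$ such that $\O_{Y,y}$ is henselian and $(k(y),v)$ is a $\tau$-point.
\end{definition}

This section is devoted to the following formula.

\begin{theorem}\label{sky}
For every abelian group $M$ there are isomorphisms
\[
H^n_\tau(\Spa(X,S),\phi^*M_L)\cong H^n(T,M),\qquad n\ge0,
\]
under which $\gamma^0$ becomes the inclusion of the constant functions.
\end{theorem}

Let $W\subset Y$ be the set of points with strictly henselian local ring. If $L$ is separably closed, then $W=Y$ and $T=\Spa(Y,S)$. Otherwise $G_L$ is a nontrivial pro-$p$-group for a unique prime $p$. If $\O_{Y,y}$ is henselian, then $G_{k(y)}$ is a quotient of $G_L$ because $Y$ is normal, and so it is pro-$p$ as well.

\begin{lemma}\label{Tspectral}
The set $W$ is closed. The set $T$ contains $\supp^{-1}(W)$, is stable under horizontal specialization, and is pro-constructible. In particular, $T$ is spectral.
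\end{lemma}

\begin{proof}
Let $T'$ be the set of $t=(y,v)$ for which $\O_t^+$ is strictly henselian. By \cite[Lemma~10.7]{HS}, this holds if and only if $\O_{Y,y}$ is henselian and $v$ is strictly henselian. We claim that $T'$ is closed.

The ring $\O_t^+$ is a normal local domain with quotient field $L$. If $t\notin T'$, it has a connected, faithfully flat, \'etale algebra without section. By normality this algebra is a domain, and it has no $L$-point. It descends to a faithfully flat \'etale algebra over a finitely generated subring $\Z[f_1,\dots,f_r]\subset\O_t^+$. Hence no local subring of $L$ containing the $f_i$ is strictly henselian, and a neighborhood of $t$ avoids $T'$.

Now $W$ is the preimage of $T'$ under the continuous map which sends $y$ to the trivial valuation of $k(y)$. If $G_L\neq1$, the remaining assertions follow from \eqref{horizontal} and the equality
$T=\supp^{-1}(W)\cup\bigl(T'\cap c^{-1}(S_p^\tau)\bigr)$.
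\end{proof}

We will use repeatedly that cohomology with constant coefficients turns cofiltered limits of spectral spaces along spectral maps into colimits \cite[Tag~0A37]{Stacks}.

\begin{proof}[Proof of Theorem~\ref{sky}]
Let $\cU\subset\Spa(U,S)$ be in $\cC$. The scheme $U\times_XY$ is a finite disjoint union of normal integral schemes. The components birational to $Y$ are indexed by $U(L)$. Being \'etale and separated over $Y$, they are quasi-compact open subschemes $Y_a\subset Y$. Each comes with a morphism $a\colon Y_a\to U$, which is the normalization of $U$ in $L$. We put
\[
T(\cU)=\coprod_{a\in U(L)}\{t\in T\mid \supp t\in Y_a,\ a(t)\in\cU\}.
\]
This is a finite disjoint union of quasi-compact open subsets of $T$. For $t=(y,v)\in T$, the indices $a$ with $y\in Y_a$ form the set $U(\O_{Y,y})$, which equals $U(k(y))$ by Hensel's lemma. So the fibre of $T(\cU)$ over $t$ is the set of lifts of the $\tau$-point $(k(y),v)$ to $\cU$. It follows that $\cU\mapsto T(\cU)$ preserves finite limits and coverings. We obtain a morphism of topoi $\iota$ from $T$ to $\Spa(X,S)_\tau$, and $R^q\iota_*M$ is the sheafification of $\cU\mapsto H^q(T(\cU),M)$. The projections $T(\cU)\to U(L)$ induce a map
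\[
\phi^*M_L\lang R\iota_*M ,
\]
and it suffices to show that this is an isomorphism.

We compute the stalks at a $\tau$-point $\zeta=(E,w)$, where we may assume that $E$ is separable algebraic over a residue field of $X$. Let $\cU$ run through the neighborhoods of $\zeta$ in $\cC$ with $U$ affine. The ring $A=\colim\O(U)$ is henselian local with residue field~$E$. Let $A^+\subset A$ be the preimage of $\O_w$, and consider
\[
\Theta=\lim T(\cU)\lang\Pi=\lim U(L)=\Hom_X(\Spec L,\Spec A).
\]
The stalk of $\phi^*M_L$ is $H^0(\Pi,M)$, and that of $R^q\iota_*M$ is $H^q(\Theta,M)$. As $\Pi$ is profinite, it has no higher cohomology, and the stalks of the higher direct images for $\Theta\to\Pi$ are the cohomology groups of the fibres $\Theta_a\subset T$. It is therefore enough to find in each $\Theta_a$ a point $t_a$ to which all points of $\Theta_a$ specialize. Indeed, global sections on $\Theta_a$ are then given by the stalk at $t_a$.

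View $a\in\Pi$ as a homomorphism $A\to L$, and let $B$ be the integral closure of its image in $L$. Then $\Spec B$ is the intersection of the corresponding open subschemes $Y_a$. Being a domain and integral over $A$, the ring $B$ is henselian local. Hence $B=\O_{Y,y}$ for a point $y$, and $k(y)$ is algebraic over $E$. Let $w'$ be the unique extension of $w$ to $k(y)$. By Lemma~\ref{points}\,(ii), the point $t_a=(y,w')$ lies in $T$. It lies over $\zeta$, and so $t_a\in\Theta_a$.

The ring $\O_{t_a}^+$ is integral over $A^+$. Indeed, the elements of $\m_B=\sqrt{\m_AB}$ satisfy integral equations with coefficients in $\m_A\subset A^+$, and $\O^+_{t_a}/\m_B=\O_{w'}$ is integral over $\O_w$. Now let $t\in\Theta_a$. Then $\supp t\in\Spec B$. Moreover $a(A^+)\subset\O_t^+$, because for $f\in A^+$ the condition $f\in\O^+$ defines a neighborhood of $\zeta$. Since $\O_t^+$ is normal, we get $\O^+_{t_a}\subset\O_t^+$. Hence $t$ lies in every basic open neighborhood of $t_a$.
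\end{proof}

\section{The henselian locus}

A space $T$ is \emph{acyclic for $M$} if $M\to H^0(T,M)$ is bijective and $H^n(T,M)=0$ for $n>0$. It is \emph{acyclic} if this holds for all abelian groups $M$. Irreducible spaces are acyclic, their constant sheaves being flabby. By \eqref{skyalg} and Theorem~\ref{sky},
\begin{equation}\label{goodacyclic}
M_L\text{ is $\tau$-good}\iff T_L^\tau\text{ is acyclic for }M.
\end{equation}
For a field $\kappa$ over $S$, let $\RZ_p(\kappa/S)\subset\Spa(\kappa,S)$ be the closed subspace of valuations of residue characteristic $p$.

\begin{definition}
A point $(x,u)\in\Spa(X,S)$ is \emph{$p$-critical} if it is Riemann--Zariski, $\ch k(u)=0$, and $\Gamma_u$ is nontrivial and has no nontrivial $p$-divisible convex subgroup.
\end{definition}

For example, a discrete valuation of residue characteristic zero without center on $X$ is $p$-critical for every $p$.

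\begin{theorem}\label{shape}
\begin{enumerate}[\rm(i)]
\item The space $T_L^\sat$ is acyclic.
\item Either $T_L^\nt$ is acyclic, or there are a prime $p$, a $p$-critical point $(x,u)$ and a continuous map $T_L^\nt\to\RZ_p(\overline{k(u)}/S)$ which induces isomorphisms on cohomology with all constant coefficients. The first alternative holds if $L$ is separably closed.
\item If $(x,u)$ is $p$-critical and $\RZ_p(\overline{k(u)}/S)$ is nonempty, then this space is homeomorphic to $T_L^\nt$ for some $L$.
\end{enumerate}
\end{theorem}

The proof requires three lemmas. The first adapts the classical approximation argument for F.\,K.~Schmidt's theorem \cite[Theorem~4.4.1]{EP}.

\begin{lemma}\label{schmidt}
Let $A$ be a henselian local domain with quotient field $K\ne A$, and let $v$ be a nontrivial henselian valuation of $K$. If $A$ and $\O_v$ generate $K$ as a ring, then $K$ is separably closed.
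\end{lemma}

\begin{proof}
We write $v$ multiplicatively. By assumption, the values $|a|$, $a\in A$, are unbounded in $\Gamma_v$. Let $f\in K[\theta]$ be monic, separable and irreducible of degree $n$. Choose $0\neq d\in\m_A$ with $df\in\m_A[\theta]$. For $a\in A$ put
\[
h=\theta^{n-1}(\theta-1),\qquad g=\frac{h+adf}{1+ad}.
\]
Then $g\in A[\theta]$ is monic and congruent to $h$ modulo $\m_A$, so it has a root $b\in A$. On the other hand, $g-f=(h-f)/(1+ad)$ is $v$-adically as small as we please if $|a|$ is large. By continuity of roots we can arrange that $b$ is closer to one root of $f$ than the other roots are. By Krasner's lemma this root lies in $K$. Hence $n=1$.
\end{proof}

\begin{lemma}\label{specialize}
Let $t=(y,v)\in T$, and let $z$ be a specialization of $y$ with henselian local ring. Then $t$ has a horizontal specialization $(y',v')$ with $y'\spz z$, such that $y'=z$ or $y'\in W$.
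\end{lemma}

\begin{proof}
Let $A$ be the image of $\O_{Y,z}$ in $k(y)$. The ring $\O'$ generated by $A$ and $\O_v$ is a valuation ring, and it has a center $y'\in\Spec A$. Let $(y',v')\in T$ be the associated horizontal specialization, and let $A'$ be the image of $A$ in $k(y')$.

Each $f\in A_{y'}\subset\O'$ satisfies $|f|\le|a|$ for some $a\in A$ with $|a|\ge1$. Such an $a$ is a unit of $\O'$, hence of $A_{y'}$, and the residue class of $f/a$ lies in $\O_{v'}$. So $A'$ and $\O_{v'}$ generate $k(y')$. Suppose that $y'\ne z$, i.e., that $A'$ is not a field. The valuation $v'$ is strictly henselian. If it is trivial, this says that $k(y')$ is separably closed. If not, Lemma~\ref{schmidt} gives the same conclusion. As $\O_{Y,y'}$ is henselian, we obtain $y'\in W$.
\end{proof}

\begin{lemma}\label{retract}
If $W\ne\varnothing$, then $T$ is acyclic. If $W=\varnothing$, there are a point $z\in Y$ and a continuous retraction of $T$ onto $T\cap\supp^{-1}(z)$ which induces isomorphisms on cohomology with constant coefficients. All points of this fibre are Riemann--Zariski in $\Spa(Y,S)$.
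\end{lemma}

\begin{proof}
As $L$ is tamely closed, $T$ contains a point $t_0$ supported at the generic point of $Y$. Let $\Sigma\subset\supp T$ be the set of supports of its horizontal specializations. It is totally ordered by specialization, since the coarsenings of a valuation form a chain and $Y$ is separated. Lemma~\ref{specialize}, applied to $t_0$, shows that $\Sigma$ contains $(\supp T)\smallsetminus W$, and that every point of $W$ has a generalization in $\Sigma\cap W$.

If $W\ne\varnothing$, it follows that any two points of $W$ have a common generalization in~$W$. So $W$ is irreducible, and its generic point $z$ lies in $\Sigma$. If $W=\varnothing$, the chain $\Sigma=\supp T$ is quasi-compact, and we let $z$ be its most special point. In both cases put
\[
T_1=T\cap\supp^{-1}\bigl(\overline{\{z\}}\bigr).
\]
The support of a point $t\in T\smallsetminus T_1$ lies in $\Sigma$, and therefore specializes to $z$. No proper generalization of $z$ lies in $W$. By Lemma~\ref{specialize}, $t$ has a horizontal specialization $r(t)$ with support $z$. We extend $r$ by the identity to a map $r\colon T\to T_1$.

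If a basic open set $\cB$ meets $T_1$, the affine open subset of $Y$ occurring in its definition contains $z$. By \eqref{horizontal} we get
\[
r^{-1}(\cB\cap T_1)=\cB\cap T.
\]
Hence $r$ is continuous, and the preimages of the neighborhoods of a point of $T_1$ form a basis of its neighborhoods in $T$. This implies $Rr_*M=M$.

If $W\ne\varnothing$, then $T_1=\supp^{-1}(W)$ is irreducible, with the trivial valuation of $k(z)$ as generic point. If $W=\varnothing$, then $T_1$ is the fibre over $z$. It is stable under horizontal specialization, so its points are Riemann--Zariski.
\end{proof}

We also need the canonical henselian valuation \cite[Theorem~4.4.2]{EP}: if a field has a strictly henselian valuation, then it has a coarsest one, and the strictly henselian valuations are precisely its refinements.

\begin{proof}[Proof of Theorem~\ref{shape}]
For (i) and (ii) we may assume that $W=\varnothing$. Let $z$ be as in Lemma~\ref{retract} and let $T_1$ be the fibre of $T$ over $z$. The group $G_{k(z)}$ is a nontrivial pro-$p$-group. Let $\tilde u$ be the coarsest strictly henselian valuation of $k(z)$. It is a nontrivial $S$-valuation, and we denote its residue field by $\kappa$. Identifying refinements of $\tilde u$ with valuations of $\kappa$, we obtain
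\[
T_1\cong\{v\in\Spa(\kappa,S)\mid c(v)\in S_p^\tau\}.
\]
This space is nonempty. If $\tau=\sat$, it contains the trivial valuation of $\kappa$, because $S_p^\sat$ is stable under generalization. The same holds if $\ch\kappa=p$. In these cases $T_1$ is irreducible, and in particular (i) is proved.

In the remaining case, $\tau=\nt$, $\ch\kappa=0$ and $T_1\cong\RZ_p(\kappa/S)$. Let $(x,u)$ be the image of $(z,\tilde u)$ in $\Spa(X,S)$. Since $k(z)/k(x)$ is algebraic, $u$ is nontrivial and $\kappa=\overline{k(u)}$. We verify that $(x,u)$ is $p$-critical. If a nontrivial coarsening of $u$ had a center on $X$, the corresponding coarsening of $\tilde u$ would have a center on $Y$, as $Y\to X$ is integral. This is impossible because the points of $T_1$ are Riemann--Zariski.

Suppose next that $\Delta\subset\Gamma_u$ is a nontrivial $p$-divisible convex subgroup. Since $G_{k(z)}$ is pro-$p$, the group $\Gamma_{\tilde u}$ is divisible by all other primes. The convex hull of $\Delta$ in $\Gamma_{\tilde u}$ thus lies between $\Delta\otimes\Z_{(p)}$ and $\Delta\otimes\Q$, and these groups are equal. So the residue field of the associated proper coarsening of $\tilde u$ has a henselian valuation with divisible value group and residue field $\kappa$. As $\kappa$ is algebraically closed of characteristic zero, such a field is algebraically closed. This contradicts the choice of $\tilde u$ and proves (ii).

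(iii) Let $L$ be the fixed field of the $p$-Sylow subgroup of an inertia group of $u$, and let $\tilde u$ be its induced valuation. It is strictly henselian, with residue field $\overline{k(u)}$ and value group $\Gamma_u\otimes\Z_{(p)}$. No nontrivial convex subgroup of this group is divisible. Hence $G_L\ne1$, and $\tilde u$ is the coarsest strictly henselian valuation of $L$. The valuations which make $L$ an $\nt$-point therefore form the space $\RZ_p(\overline{k(u)}/S)$. In particular, $L$ is tamely closed.

It remains to see that $T^\nt_L$ is supported at the generic point of $Y$. For $y\in Y$, the ring generated by $\O_{Y,y}$ and $\O_{\tilde u}$ defines a coarsening of $\tilde u$ with a center on $Y$. It is trivial because $(x,u)$ is Riemann--Zariski. By Lemma~\ref{schmidt}, $\O_{Y,y}$ is not henselian unless it equals $L$.
\end{proof}

\section{The comparison theorems}

We can now put the pieces together.

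\begin{theorem}[Saturated site]\label{main-sat}
Let $S$ be quasi-compact and separated, let $X$ be any $S$-scheme, and let $F$ be any abelian sheaf on $(X/S)_t$. Then
\[
H^n_t(X/S,F)\cong H^n_\sat(\Spa(X,S),\phi^*F)\quad\text{for all }n\ge0.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{local} we may assume that $X$ is affine. All skyscraper sheaves are $\sat$-good by \eqref{goodacyclic} and Theorem~\ref{shape}\,(i). Now apply Proposition~\ref{test}\,(i).
\end{proof}

If $S$ is an $\F_p$-scheme, the two adic sites coincide, and we recover \cite[Theorem~14.8]{HS}.

\begin{theorem}[Criterion]\label{main-crit}
Let $X\to S$ be a morphism of quasi-compact and separated schemes, and let $\Lambda$ be a ring. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Comparison holds for all sheaves of $\Lambda$-modules on $(X/S)_t$.
\item For every prime $p$ and every $p$-critical point $(x,u)\in\Spa(X,S)$, the space $\RZ_p(\overline{k(u)}/S)$ is empty or acyclic for all $\Lambda$-modules.
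\end{enumerate}
Comparison always holds for \'etale sheaves of\/ $\Q$-vector spaces.
\end{theorem}

\begin{proof}
By Proposition~\ref{test}\,(i) and \eqref{goodacyclic}, assertion (i) says that all spaces $T_L^\nt$ are acyclic for all $\Lambda$-modules. This is equivalent to (ii) by Theorem~\ref{shape}\,(ii) and (iii). The last assertion follows in the same way from Proposition~\ref{test}\,(ii).
\end{proof}

Over bases such as $\Z_{(p)}$, the saturated site leads to a familiar object, namely the strongly \'etale site of \cite{Hue21}. Its objects are the \'etale morphisms with unramified extensions of valued residue fields, and its coverings are the surjective families.

\begin{corollary}
Assume that all closed points of $S$ have characteristic $p$. Then
\[
H^n_t(X/S,\Z/p^r)\cong H^n_\set(\Spa(X,S),\Z/p^r)
\]
for every $S$-scheme $X$ and all $n,r\ge0$.
\end{corollary}

\begin{proof}
We have $S_p^\sat=S$, and $S_\ell^\sat=\varnothing$ for $\ell\ne p$. By Theorem~\ref{main-sat} and the Leray spectral sequence, it suffices to show that a class $a\in H^q_\sat(\cU,\Z/p^r)$ with $q>0$ vanishes on a strongly \'etale neighborhood of any given point $t\in\cU$.

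The fixed field of the $p$-Sylow subgroup of the inertia group of $t$ is a $\sat$-point, so it lifts to an \'etale $\cW\to\cU$ on which $a$ vanishes. This field is Galois of degree prime to $p$ over $k(t)^\sh$. Hence a finite \'etale Galois cover of degree prime to $p$ of the strong henselization at $t$ \cite[\S10]{HS} maps to $\cW$. It spreads out to a Galois cover $\cV'\to\cV$ of a strongly \'etale neighborhood of $t$, with a map $\cV'\to\cW$ over $\cU$. This is a $\sat$-covering, and by the Hochschild--Serre spectral sequence $H^q_\sat(\cV,\Z/p^r)$ injects into $H^q_\sat(\cV',\Z/p^r)$. So $a|_\cV=0$.
\end{proof}

\section{Fibres of Riemann--Zariski spaces}

For torsion coefficients, the condition in Theorem~\ref{main-crit} depends only on the center of $u$. For $s\in S$, let $\bar S(s)$ be the normalization of $S$ in an algebraic closure of $k(s)$. The next proposition is close to the results of \cite{Gab94} and \cite{Hub93}.

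\begin{proposition}\label{fibre}
Let $\kappa$ be an algebraically closed field over $s\in S$, and let $M$ be a torsion group. The center map induces isomorphisms
\[
H^n(\bar S(s)_p,M)\cong H^n(\RZ_p(\kappa/S),M),\qquad n\ge0.
\]
If $S$ is affine, these groups vanish for $n>0$.
\end{proposition}

We will use three standard facts.
\begin{enumerate}[(a)]
\item Let $(R,I)$ be a henselian pair, and let $P$ admit an integral morphism to a proper $R$-scheme. Then $H^n_\et(P,M)\cong H^n_\et(P\otimes_RR/I,M)$ for torsion $M$. This combines proper base change \cite[XII, 5.1]{SGA4} with Gabber's affine analogue \cite[Theorem~1]{Gab94}.
\item Let $P$ be a normal integral scheme with algebraically closed function field. Its local rings are strictly henselian. Hence \'etale and Zariski cohomology agree on every closed subscheme of $P$, and $P$ is acyclic for both.
\item Let $B\subset\kappa$ be a subring. For a finite subset $\lambda\subset\kappa$, let $P_\lambda$ be the reduced closure of the tautological $\kappa$-point of $(\PP^1_B)^\lambda$, and let $\bar P_\lambda$ be its normalization in $\kappa$. Then $\Spa(\kappa,B)=\lim P_\lambda=\lim\bar P_\lambda$. This is Zariski's description: the union of the local rings at a compatible system of points contains $f$ or $f^{-1}$ for each $f\in\kappa^\times$.
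\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{fibre}]
We have $\Spa(\kappa,S)=\Spa(\kappa,\bar S(s))$. Let $B$ be the local ring of $\bar S(s)$ at a point of $\bar S(s)_p$. At this point, the stalks of the higher direct images of $M$ under the center map are
\[
H^n(\RZ_p(\kappa/B),M)=\colim_\lambda H^n((\bar P_\lambda)_p,M),
\]
by (c). The ring $B$ is henselian, and the $B$-schemes $\bar P_\lambda$ and $(\bar P_\lambda)_p$ have the same closed fibre. By (a) they have the same \'etale cohomology. So $(\bar P_\lambda)_p$ is acyclic for $M$ by (b), and the first assertion follows.

Now let $S$ be affine. By (a), $\bar S(s)_p$ has the same \'etale cohomology as the henselization of $\bar S(s)$ along $p$. The latter is a limit of affine \'etale $\bar S(s)$-schemes. Each of them is a finite disjoint union of schemes as in (b), and has no higher cohomology.
\end{proof}

\begin{corollary}\label{torsioncrit}
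Let $S$ be affine, let $X$ be quasi-compact and separated, and let $m>1$. Comparison holds for all sheaves of\/ $\Z/m$-modules on $(X/S)_t$ if and only if $\bar S(s)_p$ is connected or empty whenever $p$ is a prime and $s$ is the center of a $p$-critical point. \qed
\end{corollary}

Note that this condition does not depend on $m$.

\section{Henselian bases}

\begin{theorem}\label{hensel}
Let $R$ be a henselian local ring, or a ring such that $(R,pR)$ is a henselian pair for some prime $p$. Let $S$ be proper over $R$ and let $X$ be any $S$-scheme. Then comparison holds for every sheaf $F$ on $(X/S)_t$ such that $F\otimes\Q$ is an \'etale sheaf. In particular, it holds for all torsion sheaves and for all \'etale sheaves.
\end{theorem}

\begin{proof}
By Remark~\ref{local} we may assume that $X$ is affine. A henselian local ring is either a $\Q$-algebra, in which case all $S_\ell$ are empty, or it is henselian along its residue characteristic. Suppose that $(R,pR)$ is henselian. Then $S_\ell=\varnothing$ for $\ell\ne p$. By (a) and (b) of the previous section, $\bar S(s)_p$ is acyclic for torsion groups, for every $s$. In all cases, Theorem~\ref{main-crit} and Proposition~\ref{fibre} give comparison for sheaves of $\Z/m$-modules. Passing to filtered colimits, we obtain it for all torsion sheaves.

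For $F$ as in the statement, comparison holds for $F\otimes\Q$ by Theorem~\ref{main-crit}. The kernel and cokernel of $F\to F\otimes\Q$ are torsion, so we conclude by the five lemma. Finally, $F\otimes\Q$ is computed sectionwise on affine objects, both in the tame and in the \'etale topology. Hence it is an \'etale sheaf if $F$ is.
\end{proof}

The theorem applies to every $p$-adically complete ring. It also yields a statement which requires nothing of the base.

\begin{corollary}\label{nisloc}
Let $X\to S$ be a quasi-compact and separated morphism of arbitrary schemes, and let $F$ be a torsion sheaf on $(X/S)_t$. For $S'$ affine and \'etale over $S$, put $X'=X\times_SS'$, and let $F'$ be the pull-back of $F$ to $(X'/S')_t$. The maps
\[
H^n_t(X'/S',F')\lang H^n_\nt(\Spa(X',S'),\phi^*F')
\]
of presheaves in $S'$ induce isomorphisms of the associated Nisnevich sheaves on $S$.
\end{corollary}

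\begin{proof}
By Proposition~\ref{cont}\,(ii) and \cite[Theorem~4.7]{HS}, the maps on stalks are comparison maps over henselian local rings.
\end{proof}

\section{Necessity of the assumptions}

In this section we classify the bases over which comparison always holds, first for torsion sheaves and then for arbitrary sheaves.

\begin{theorem}\label{affine}
For an affine scheme $S$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Comparison holds for all torsion sheaves on all $S$-schemes.
\item For every prime $p$ and every affine $S$-scheme $X$ of finite presentation, the map $H^2_t(X/S,\Z/p)\to H^2_\nt(\Spa(X,S),\Z/p)$ is surjective.
\item For every prime $p$ and every integral scheme $S'$ finite over $S$, the fibre $S'_p$ is connected or empty.
\end{enumerate}
\end{theorem}

\begin{proof}
The scheme $\bar S(s)$ is a cofiltered limit of integral schemes finite over $S$. So (iii) implies that every $\bar S(s)_p$ is connected or empty. Then (i) follows from Corollary~\ref{torsioncrit}, Proposition~\ref{cont}\,(i) and Remark~\ref{local}. Clearly (i) implies (ii).

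Suppose that $S'_p$ is disconnected. The generic point of $S'$ then lies over a point $s$ of characteristic zero. Put $\kappa=\overline{k(s)}$. The space $\RZ_p(\kappa/S)$ maps onto $S'_p$, so it is disconnected. Let $L$ be the union of the $\pi$-adic henselizations of the fields $\kappa(\pi^{1/n})$ with $p\nmid n$, and put $X=\Spec L$. Then $G_L\cong\Z_p$, and $T_L^\nt\cong\RZ_p(\kappa/S)$ as in the proof of Theorem~\ref{shape}\,(iii).

The extension $L_r/L$ of degree $p^r$ is tamely closed for every $r$. Taking sections over $L_r$ is therefore an exact functor on tame sheaves, and $H^2_t(X/S,\Z/p)=0$. A topological generator $g$ of $G_L$ acts on the skyscraper sheaf $N=(\Z/p)_{\bar L}$, and we have an exact sequence
\[
0\lang\Z/p\lang N\xrightarrow{\,g-1\,}N\lang Q\lang0 .
\]
Here $N(L_r)$ is the group of functions on a set of $p^r$ elements which $g$ permutes cyclically. Summing the values identifies $Q(L_r)$ with $\Z/p$. Hence $Q(L)\to Q(L_r)$ is zero for $r>0$, and $(\Z/p)_L$ is a direct summand of $Q$.

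By Theorems~\ref{sky} and \ref{shape}\,(ii), $\phi^*N$ has global sections $\Z/p$ and no higher cohomology. Thus
\[
H^2_\nt(\Spa(X,S),\Z/p)\cong\coker\bigl(\Z/p\to H^0_\nt(\Spa(X,S),\phi^*Q)\bigr).
\]
The target of this map contains $H^0(T_L^\nt,\Z/p)$, which has dimension at least two. So the cokernel is nonzero. Finally, $X$ is a directed limit of affine $S$-schemes of finite presentation. By Proposition~\ref{cont}\,(ii), one of them violates (ii).
\end{proof}

For $S=\Spec\Z$ the field $L$ is algebraic over $\Q(\pi)$. The proof then gives, for every prime $p$, a counterexample with coefficients $\Z/p$ which is \'etale over $\A^1_\Z$.

\begin{theorem}\label{allsheaves}
Comparison holds for all abelian sheaves on all $S$-schemes if and only if no point of $S$ of characteristic zero specializes to a point of positive characteristic.
\end{theorem}

\begin{proof}
If there is no such specialization, then $S_p^\sat=S_p^\nt$ for all $p$, and Theorem~\ref{main-sat} applies. Conversely, suppose that a point $s$ of characteristic zero specializes to a point of $S_p$. Put $K=\overline{k(s)}$, and let $B\subset K$ be the ring of an $S$-valuation of residue characteristic~$p$. Consider the cubic
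\[
C\subset\PP^2_\Z,\qquad x_0x_1x_2=p\,(x_0^3+x_1^3+x_2^3).
\]
It is flat over $\Z$, its generic fibre is smooth, and $C_p$ is a triangle of lines. The infinite chain of lines covering the triangle defines a Zariski cohomology class $e\in H^1(C_p,\Z)$. Let $\kappa$ be an algebraic closure of the function field $K(C)$. We claim that the pull-back of $e$ under the center map $\RZ_p(\kappa/S)\to C_p$ is nonzero.

Otherwise $e$ vanishes on $\RZ_p(\kappa/B)$, hence on $(P_\lambda)_p$ for some model $P_\lambda$ as in fact (c). We may assume that $\lambda$ contains the $x_i/x_j$, so that $P_\lambda$ maps to $C_B$. Let $n\ge1$. By fact (a), the reduction of $e$ modulo $n$ on the closed fibre of $C_B$ extends to a $\Z/n$-torsor $C'\to C_B$, and this torsor is trivial over $P_\lambda$. The closed fibre of $C'$ is a $3n$-gon, which is reduced and connected. By semicontinuity of $h^0(\O)$, the smooth curve $C'_K$ is connected. So the function field of $P_\lambda$ contains an extension of $K(C)$ of degree $n$, for every $n$. This is absurd, since it is finite over $K(C)$.

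Thus $\RZ_p(\kappa/S)$ is nonempty and not acyclic for $\Z$. On $X=\Spec\kappa(\pi)$, the $\pi$-adic valuation is $p$-critical with residue field $\kappa$. By Theorem~\ref{main-crit}, comparison fails for some sheaf on $X$.
\end{proof}

In particular, the assumption on $F$ in Theorem~\ref{hensel} cannot be omitted, even over $\Z_p$. Over $\Z$ the criterion takes a geometric form.

\begin{theorem}\label{arith}
\begin{enumerate}[\rm(i)]
\item If $X$ is quasi-compact and separated and $X_\Q\to S_\Q$ is proper, then comparison holds for all abelian sheaves on $(X/S)_t$.
\item Let $X$ be separated and of finite type over $S=\Spec\Z$. If $X_\Q$ is not proper over $\Q$, then for every $m>1$ comparison fails for some sheaf of\/ $\Z/m$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), every $S$-valuation of residue characteristic zero has a center on $X$, so there are no critical points. In (ii), the valuative criterion provides a point $x\in X_\Q$ and a discrete valuation of $k(x)$ which is trivial on $\Q$ and has no center on $X$. It is $p$-critical for every $p$, and its center on $S$ is the generic point. Since $p$ splits in some quadratic field, $\Spec(\bar\Z/p)$ is disconnected, and Corollary~\ref{torsioncrit} applies.
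\end{proof}

\begin{remark}
The separatedness of $S$ is needed in Theorem~\ref{main-sat}, even in characteristic~$p$. Let $(L,v)$ be the maximal tamely ramified extension of $\F_p((\pi))$, let $X=\Spec L$, and let $S$ be $\Spec\O_v$ with doubled closed point. Then $\Spa(X,S)$ consists of two copies of $\Spa(L,\O_v)$ glued along $\Spa(L,L)$. As in \eqref{example}, its second cohomology group with coefficients $\Z/p$ is $H^1(G_L,\Z/p)\ne0$, whereas $H^2_t(X/S,\Z/p)=0$.
\end{remark}

\end{document}
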